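\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{typearea}
\typearea{12}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Gm}{\mathbb{G}_{m}}

\begin{document}

\title{Invariant exceptional collections for moduli of genus zero stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castravet and Tevelev proved that the moduli space of stable rational curves with $n$ marked points has a full exceptional collection which is invariant under the symmetric group. In this paper, we prove the same statement for the Kontsevich moduli stack of genus zero stable maps to a product of projective spaces, for any degree and any number of marked points. We work with a class of weighted quasimap spaces which is closed under wall-crossing, and reduce the problem to certain quotients by $SL_{2}$. In degree zero, this gives a new proof of the theorem of Castravet and Tevelev.
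\end{abstract}

\section{Introduction}

Kontsevich \cite{Ko} introduced the moduli stack $\Mbar_{0,n}(P,\beta)$ of genus zero stable maps of class $\beta$ with $n$ marked points to a projective variety $P$. If $P$ is a homogeneous space, this is a smooth proper Deligne-Mumford stack with an action of the symmetric group $\mf{S}_{n}$. For $P=\bb{P}^{r}$, its $\mf{S}_{n}$-equivariant Betti numbers were computed by Getzler-Pandharipande \cite{GP}, and Oprea \cite{Op} proved that its rational cohomology is spanned by tautological classes. It is natural to ask whether its derived category is equally simple.

\subsection{Invariant exceptional collections}

We work over $\bb{C}$ and write $D(\mca{X})$ for the bounded derived category of coherent sheaves on a smooth stack $\mca{X}$. Recall that objects $F_{1},\ldots,F_{N}$ form an exceptional collection if $\RHom(F_{i},F_{i})=\bb{C}$ and $\RHom(F_{j},F_{i})=0$ for $j>i$. The collection is full if it generates the category. Suppose that a finite group $\Gamma$ acts on $\mca{X}$ and preserves a triangulated subcategory $\mca{A}\subset D(\mca{X})$. By a \emph{$\Gamma$-collection} of $\mca{A}$, we mean a full exceptional collection of $\mca{A}$ whose members are permuted by $\Gamma$ up to isomorphism.

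When $P$ is a point, full exceptional collections on $\Mbar_{0,n}$ were constructed by Manin-Smirnov \cite{MS} and Ballard-Favero-Katzarkov \cite{BFK}. The existence of an $\mf{S}_{n}$-collection is a harder question, which goes back to Orlov and was settled by Castravet-Tevelev \cite{CT1,CT2}. Our main result answers the same question for stable maps.

\begin{thm}\label{main}
Let $P$ be a product of projective spaces. For any $n\geq0$ and any curve class $\beta$, the category $D(\Mbar_{0,n}(P,\beta))$ has an $\mf{S}_{n}$-collection.
\end{thm}

In particular, the Grothendieck group of $\Mbar_{0,n}(P,\beta)$ has a finite $\bb{Z}$-basis which is permuted by $\mf{S}_{n}$. For $\beta\neq0$, we do not know an earlier construction of a full exceptional collection, invariant or not, outside of low degrees. We make no claim that our collections are strong, and we do not treat other homogeneous spaces.

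\subsection{Weighted quasimaps}

We regard a marked point, or an unordered set of points, as a quasimap to $\bb{P}^{0}$. A stable map is then a tuple of quasimaps to projective spaces, and we attach a weight to each of them. If the weights decrease, rational tails are contracted to base points. These contractions come from the work of Hassett \cite{Ha}, Musta\c{t}\v{a}-Musta\c{t}\v{a} \cite{MM}, and Toda \cite{To}, and their description by weighted blow-ups is due to \cite{MM}. They give semiorthogonal decompositions whose components are derived categories of spaces of the same kind.

If one marked point is distinguished, this process ends with a bundle of weighted projective spaces as in \cite{MM}. If $n=0$, or if we keep the $\mf{S}_{n}$-symmetry, it ends with a GIT quotient by $PGL_{2}$ or with a resolution of such a quotient. These two cases are the main part of the proof. Our observation is that it suffices to consider lexicographic polarizations, and that for them one can add one factor at a time, provided that one allows windows of arbitrarily large size along the strictly semistable locus.

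The method of windows is due to Teleman \cite{Te}, Halpern-Leistner \cite{HL}, and \cite{BFK}. Our use of Koszul complexes follows \v{S}penko-Van den Bergh \cite{SV}, and related collections on rank two linear GIT quotients were found by Borisov-Hua \cite{BH} and Halpern-Leistner-Kemboi \cite{HLK}. For $(\bb{P}^{1})^{n}$, the bundles of section 4 and the function measuring their size appear in \cite{CT2}. The decomposition in section 5 is an analogue of those in \cite{CT2,Ku}.

The paper is organized in the following way. In section 2, we introduce weighted quasimaps and state a more general theorem. In section 3, we study the change of weights. In section 4, we construct invariant collections on quotients by $SL_{2}$. In section 5, we pass to the resolution in the strictly semistable case. In section 6, we finish the proof.

\section{Weighted quasimaps}

In this section, we define the moduli stacks used in the induction and describe them near a base point.

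\subsection{Preliminaries}

All functors are derived. In a semiorthogonal decomposition $\langle\mca{A}_{1},\ldots,\mca{A}_{N}\rangle$, we have $\RHom(\mca{A}_{j},\mca{A}_{i})=0$ for $j>i$. If $\Gamma$ permutes the components and each $\mca{A}_{i}$ has a $\Gamma_{i}$-collection, where $\Gamma_{i}$ is its stabilizer, then the whole category has a $\Gamma$-collection. Indeed, one chooses a collection in one component of each orbit and transports it to the others.

If $\mca{Z}\subset\mca{X}$ is a smooth closed substack with normal bundle $\mca{N}$, then up to a shift, the local cohomology $R\Gamma_{\mca{Z}}(\mca{X},F)$ has an exhaustive increasing filtration with graded pieces
\begin{align}\label{loccoh}
R\Gamma(\mca{Z},F|_{\mca{Z}}\otimes\det\mca{N}\otimes\Sym^{k}\mca{N}),\qquad k\geq0.
\end{align}

We also need a standard fact on weights, cf.\ \cite{HL}. Let $\bb{T}$ be a torus and $N$ a representation whose weights lie in an open half-space. Let $\mca{B}$ be a smooth stack and $\rho:\mca{V}\rightarrow\mca{B}\times B\bb{T}$ a morphism which is, locally on $\mca{B}$, the projection from $\mca{B}\times[N/\bb{T}]$. The origin of $N$ gives a section of $\rho$. For $F\in D(\mca{V})$, let $\bigoplus_{\chi}F_{\chi}$ be the weight decomposition of its restriction to this section. We call $\chi$ a weight of $F$ if $F_{\chi}\neq0$.

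\begin{lemma}\label{weights}
If $H,H'\in D(\mca{B}\times B\bb{T})$ have weights $\chi,\chi'$, then $\RHom(\rho^{\ast}H,\rho^{\ast}H')$ vanishes unless $\chi'-\chi$ is a possibly empty sum of weights of $N$. It equals $\RHom(H,H')$ if $\chi=\chi'$. Any $F\in D(\mca{V})$ has a finite filtration with graded pieces $\rho^{\ast}F_{\chi}$.
\end{lemma}

\begin{proof}
The first two statements follow from the projection formula. Take a linear form which is positive on the weights of $N$, and a weight $\chi$ of $F$ maximizing it. The weight $\chi$ part of $\rho_{\ast}F$ is $F_{\chi}$, so we obtain a morphism $\rho^{\ast}F_{\chi}\rightarrow F$ whose cone has fewer weights. An object without weights is zero by the graded Nakayama lemma.
\end{proof}

\subsection{Moduli stacks}

We fix a finite set $I$ and $r,d\in\bb{Z}_{\geq0}^{I}$, and set $P\coloneqq\prod_{i\in I}\bb{P}^{r_{i}}$. We also fix a finite group $\Gamma$ which acts on $I$, preserves $r$ and $d$, and only moves indices with $r_{i}=0$ and $d_{i}\leq1$.

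A \emph{quasimap} consists of a connected proper nodal curve $C$ of genus zero, line bundles $L_{i}$ of degree $d_{i}$, and sections $s_{i}=(s_{i0},\ldots,s_{ir_{i}})\in H^{0}(L_{i})^{r_{i}+1}$. We require that the zero scheme of each $s_{i}$ is finite and avoids the nodes. For a smooth point $x\in C$, let $\ord_{x}\in\bb{Z}_{\geq0}^{I}$ be the vector of vanishing orders of the $s_{i}$. We call $x$ a base point if $\ord_{x}\neq0$. Each $L_{i}$ has nonnegative degree on every component, so $H^{1}(L_{i})=0$. Hence the stack $\mf{Q}$ of quasimaps is smooth over the stack of prestable curves, and
\begin{align*}
\dim\mf{Q}=\sum_{i\in I}\bigl((r_{i}+1)(d_{i}+1)-1\bigr)-3.
\end{align*}

\begin{dfn}
A \emph{weight system} is a $\Gamma$-invariant $\epsilon\in\bb{Q}_{>0}^{I}$ such that $\epsilon\cdot d>2$, and $\epsilon_{i}\leq1$ whenever $r_{i}=0$. A quasimap is \emph{$\epsilon$-stable} if the following conditions hold:
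\begin{itemize}
\item $\epsilon\cdot\ord_{x}\leq1$ for any smooth point $x$;
\item if a component of $C$ has degree $e\in\bb{Z}_{\geq0}^{I}$ and contains $k$ nodes, then $k+\epsilon\cdot e>2$.
\end{itemize}
We denote by $Q_{\epsilon}\subset\mf{Q}$ the open substack of $\epsilon$-stable quasimaps.
\end{dfn}

This is a moduli stack of stable quasimaps to $P$ in the sense of Ciocan-Fontanine-Kim-Maulik, and hence a proper Deligne-Mumford stack by \cite[section 7.1]{CKM}. An index with $(r_{i},d_{i},\epsilon_{i})=(0,1,1)$ is an ordinary marked point. Taking $n$ such indices, permuted by $\Gamma=\mf{S}_{n}$, and one index with $\epsilon_{i}=3$ for each factor of the target, we obtain $Q_{\epsilon}=\Mbar_{0,n}(P,\beta)$.

\begin{dfn}\label{heavy}
A weight system is \emph{heavy} if one of the following holds:
\begin{enumerate}
\item[(a)] there is a $\Gamma$-fixed index with $(r_{i},d_{i},\epsilon_{i})=(0,1,1)$;
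\item[(b)] there is a $\Gamma$-orbit $O\subset I$ with $\sum_{i\in O}\epsilon_{i}d_{i}\geq2$.
\end{enumerate}
\end{dfn}

The weight system of a nonempty $\Mbar_{0,n}(P,\beta)$ satisfies (b). Therefore, Theorem~\ref{main} is a special case of the following.

\begin{thm}\label{general}
If $\epsilon$ is heavy, then $D(Q_{\epsilon})$ has a $\Gamma$-collection.
\end{thm}

\subsection{Tails and base points}

Let $0\neq e\in\bb{Z}_{\geq0}^{I}$ and choose $i_{0}$ with $e_{i_{0}}>0$. Let $N_{e}$ be the space of tuples of polynomials $f_{ia}(z)$ ($i\in I$, $0\leq a\leq r_{i}$) such that $f_{i0}$ is monic of degree $e_{i}$, $\deg f_{ia}<e_{i}$ for $a>0$, and the roots of $f_{i_{0}0}$ add up to zero. We regard $N_{e}$ as a representation of $\Gm$ by giving weight $j$ to the coefficient of $z^{e_{i}-j}$. We have $\dim N_{e}=\sum_{i}(r_{i}+1)e_{i}-1$, and the sum of its weights is
\begin{align*}
\alpha_{e}\coloneqq\sum_{i\in I}(r_{i}+1)\binom{e_{i}+1}{2}-1.
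\end{align*}
Thus $N_{e}\neq0$ unless $e$ is the unit vector at an index with $r_{i}=0$.

Let $\mf{T}_{e}$ be the stack of quasimaps of degree $e$ on a smooth curve, together with a point $\infty$ which is not a base point. The value and the cotangent line $\mca{O}(1)$ at $\infty$ define a morphism $\mf{T}_{e}\rightarrow P\times B\Gm$. Over the chart of $P$ with coordinates $(1:v_{i1}:\cdots:v_{ir_{i}})$, we can write $s_{i0}=f_{i0}$ and $s_{ia}=v_{ia}f_{i0}+f_{ia}$ with $f\in N_{e}$, and the coordinate $z$ is then unique up to scaling. Hence $\mf{T}_{e}$ is a locally trivial $[N_{e}/\Gm]$-bundle over $P$. The zero section is the locus with a base point of order $e$. We denote its complement by $\mf{T}_{e}^{\circ}$.

\begin{lemma}\label{local}
Let $U\rightarrow\mf{Q}$ be a smooth morphism from a scheme and $u\in U$. Let $x_{1},\ldots,x_{k}$ be distinct base points of the quasimap at $u$, of orders $e^{1},\ldots,e^{k}$. After replacing $U$ by an affine \'etale neighborhood of $u$, there is a smooth morphism
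\begin{align*}
(f^{1},\ldots,f^{k}):U\rightarrow N_{e^{1}}\times\cdots\times N_{e^{k}}
\end{align*}
sending $u$ to the origin with the following property. Near $x_{c}$, for a suitable relative coordinate $z$, trivializations of the $L_{i}$, and numbering of the components of the $s_{i}$, we have
\begin{align}\label{prep}
s_{i0}=f^{c}_{i0}(z),\qquad s_{ia}=g_{ia}f^{c}_{i0}(z)+f^{c}_{ia}(z)\quad(a>0)
\end{align}
for some regular functions $g_{ia}$.
\end{lemma}

\begin{proof}
Number the components so that $s_{i0}$ has order exactly $e^{c}_{i}$ at $x_{c}$. Weierstrass preparation and division over the henselization of $U$, followed by a translation of $z$, give (\ref{prep}). The line bundle $L_{i}(-\sum_{c}e^{c}_{i}x_{c})$ has nonnegative degree on every component, so its $H^{1}$ vanishes. Hence first order deformations of the $s_{ia}$ realize arbitrary jets modulo $z^{e^{c}_{i}}$ at all the $x_{c}$ simultaneously. This shows that the differential at $u$ is surjective.
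\end{proof}

\section{Wall-crossings}

In this section, we prove the following proposition.

\begin{prop}\label{wall}
Let $\epsilon'\leq\epsilon$ be weight systems, where the inequality is coordinatewise. Then $D(Q_{\epsilon})$ has a semiorthogonal decomposition whose components are permuted by $\Gamma$. One component is $\Gamma$-equivariantly equivalent to $D(Q_{\epsilon'})$. Each other component is equivalent, equivariantly for its stabilizer, to the derived category of a stack of stable quasimaps of smaller dimension whose weight system is heavy for that stabilizer.
\end{prop}

The stability condition does not change if all weights decrease slightly. Hence we may assume $\epsilon'_{i}<\epsilon_{i}$ for all $i$. Along the segment from $\epsilon$ to $\epsilon'$, it changes at finitely many points. It is enough to compare $Q^{-}\coloneqq Q_{\epsilon^{0}}$ and $Q^{+}\coloneqq Q_{\epsilon^{+}}$, where $\epsilon^{0}\neq\epsilon$ is such a point and $\epsilon^{+}$ lies slightly before it.

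\subsection{Contractions}

We call $e$ \emph{critical} if $0\leq e\leq d$ and $\epsilon^{0}\cdot e=1$. Since $\epsilon^{0}_{i}<1$ whenever $r_{i}=0$, we have $N_{e}\neq0$ for such $e$. A tail is a component containing exactly one node. The stack $Q^{+}$ allows tails of critical degree and forbids base points of critical order, while $Q^{-}$ does the opposite. The other conditions are the same.

There is a contraction morphism $c:Q^{+}\rightarrow Q^{-}$, cf.\ \cite{MM,To}. To define it, let $T_{e}$ be the divisor on the universal curve swept out by the tails of critical degree $e$. The line bundle $L_{i}(\sum_{e}e_{i}T_{e})$ is trivial on these tails, so it descends with its sections to the curve obtained by contracting them. A tail of degree $e$ becomes a base point of order $e$. The critical tails are disjoint because $\epsilon^{0}\cdot d>2$.

We set $\widetilde{N}_{e}\coloneqq[((N_{e}\setminus0)\times\bb{A}^{1})/\Gm]$, where $\bb{A}^{1}$ has weight $-1$. The morphism $\widetilde{N}_{e}\rightarrow N_{e}$ given by $(f,t)\mapsto t\cdot f$ is the weighted blow-up of the origin. We apply Lemma~\ref{local} to an \'etale chart of $Q^{-}$ and to all critical base points at $u$. After shrinking $U$, the critical base points over $U$ are exactly the points $z=0$ over the loci $f^{c}=0$.

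\begin{lemma}\label{blowup}
The stack $Q^{+}\times_{Q^{-}}U$ is isomorphic to $\widetilde{U}\coloneqq U\times_{\prod N_{e^{c}}}\prod\widetilde{N}_{e^{c}}$.
\end{lemma}

\begin{proof}
Pull back the universal curve to $\widetilde{U}$ and blow up $\{z=t=0\}$ near each $x_{c}$. The polynomials $f^{c}_{ia}$ become homogeneous of degree $e^{c}_{i}$ in $(z,t)$. Hence $s_{i}$ is a section of $L_{i}$ twisted down by $e^{c}_{i}$ times the exceptional divisor. By (\ref{prep}), this section does not vanish at the new node. Over $(f,0)$, the new tail is the point of $\mf{T}_{e^{c}}^{\circ}$ with coordinates $f$ and $v_{ia}=g_{ia}|_{z=0}$. We obtain a morphism $\widetilde{U}\rightarrow Q^{+}\times_{Q^{-}}U$.

A point in a fiber of $c$ is a choice, for each critical base point, of a point of $\mf{T}_{e}^{\circ}$ with prescribed value at $\infty$. Therefore our morphism is an equivalence on the groupoids of $\bb{C}$-points. Both sides are smooth separated Deligne-Mumford stacks of the same pure dimension, so it is an isomorphism by Zariski's main theorem.
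\end{proof}

\subsection{Semiorthogonal decompositions}

We first recall the calculation for one weighted blow-up, cf.\ \cite{Ka}. Let $\mca{E}\subset\widetilde{N}_{e}$ be the exceptional divisor, so that $\mca{O}(\mca{E})=\mca{O}(-1)$. We set $F_{0}\coloneqq\mca{O}$ and $F_{j}\coloneqq\mca{O}_{\mca{E}}(j\mca{E})$ for $0<j<\alpha_{e}$. We have $R\Gamma(\widetilde{N}_{e},\mca{O})=\bb{C}[N_{e}]$ and $R\Gamma(\mca{E},\mca{O}(-j))=0$ for $0<j<\alpha_{e}$. Using the resolution $\mca{O}(1-j)\rightarrow\mca{O}(-j)$ of $F_{j}$, we obtain
\begin{align}\label{localhom}
\RHom(F_{j},F_{j'})=\begin{cases}
0&\mbox{if }j<j',\\
\bb{C}&\mbox{if }j=j'>0,\\
\bb{C}[N_{e}]&\mbox{if }j=j'=0.
\end{cases}
\end{align}
The $F_{j}$ generate $\mca{O}(-j)$ for $0\leq j<\alpha_{e}$, and hence for all $j$ by the Koszul complex of $N_{e}$.

\begin{proof}[Proof of Proposition~\ref{wall}]
Let $J$ be the set of pairs $(e,j)$ with $e$ critical and $0<j<\alpha_{e}$. Consider a function $k:J\rightarrow\bb{Z}_{\geq0}$ such that $d^{k}\coloneqq d-\sum k(e,j)e\geq0$. Let $Q_{k}$ be the stack of stable quasimaps with index set $I\sqcup J$, where $i\in I$ has data $(r_{i},d^{k}_{i},\epsilon^{0}_{i})$ and $(e,j)\in J$ has data $(0,k(e,j),1)$. A point of $Q_{k}$ is a quasimap of degree $d^{k}$ with disjoint reduced divisors $\Sigma_{e,j}$ avoiding its base points and nodes. By twisting $L_{i}$ by $\sum e_{i}\Sigma_{e,j}$, we identify $Q_{k}$ with the stack of points of $Q^{-}$ together with disjoint sets $\Sigma_{e,j}$, each consisting of $k(e,j)$ base points of order $e$. The stability conditions agree since $\epsilon^{0}\cdot e=1$.

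Let $\widetilde{Q}_{k}$ be the reduced fiber product of $Q_{k}$ and $Q^{+}$ over $Q^{-}$, with projections $p$ and $\iota$. By Lemma~\ref{blowup}, it is smooth and $\iota$ is finite and unramified. Locally, the normal bundle of $\iota$ is canonically a sum of line bundles indexed by the chosen base points. Let $\mca{L}_{k}$ be their tensor product, where the line bundles indexed by $\Sigma_{e,j}$ are taken to the power $j$. This is globally defined. We set
\begin{align*}
\Phi_{k}\coloneqq\iota_{\ast}(\mca{L}_{k}\otimes p^{\ast}(-)):D(Q_{k})\rightarrow D(Q^{+}).
\end{align*}
We claim that the $\Phi_{k}$ are fully faithful and that their images, in decreasing order of $\sum jk(e,j)$, form a semiorthogonal decomposition.

The functors $\Phi_{k}$ and their right adjoints $\Phi_{k}^{!}=p_{\ast}(\mca{L}_{k}^{-1}\otimes\iota^{!}(-))$ commute with \'etale base change on $Q^{-}$. The claim says that the adjunction units are isomorphisms, that certain compositions $\Phi^{!}_{k}\Phi_{k'}$ vanish, and that the $\Phi^{!}_{k}$ have no common kernel. Hence we may check it over $U$. There, $\bigsqcup_{k}Q_{k}$ becomes the disjoint union of the smooth affine schemes
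\begin{align*}
U_{\mathbf{j}}\coloneqq\{f^{c}=0\mbox{ for all }c\mbox{ with }j_{c}>0\},\qquad 0\leq j_{c}<\alpha_{e^{c}}.
\end{align*}
The generator $\mca{O}_{U_{\mathbf{j}}}$ is sent to the pullback $F_{\mathbf{j}}$ of $\boxtimes_{c}F_{j_{c}}$. By (\ref{localhom}) and flat base change, $\RHom(F_{\mathbf{j}},F_{\mathbf{j}})=\bb{C}[U_{\mathbf{j}}]$, and $\RHom(F_{\mathbf{j}},F_{\mathbf{j}'})=0$ unless $j_{c}\geq j'_{c}$ for all $c$. The $F_{\mathbf{j}}$ generate all the line bundles $\boxtimes_{c}\mca{O}(a_{c})$. These generate $D(\widetilde{U})$, since $\widetilde{U}$ is the quotient of a quasi-affine scheme by the corresponding torus. This proves the claim.

We have $Q_{0}=Q^{-}$, and $\dim Q_{k}=\dim Q^{-}-\sum k(e,j)\dim N_{e}$. The construction is compatible with $\Gamma$. If $e$ is moved by $\Gamma$, then $e_{i}=d_{i}=1$ for some $i$, and hence $k(e,j)\leq1$. Thus the stabilizer of $k$ acts on $I\sqcup J$ as required in section 2.2. Finally, if $k\neq0$, take an orbit of this stabilizer in the support of $k$. If its total degree is one, then (a) of Definition~\ref{heavy} holds. Otherwise (b) holds.
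\end{proof}

\section{Quotients by $SL_{2}$}

In this section, we construct invariant collections on windows for lexicographic GIT quotients. Let $G=SL_{2}$, let $T$ be a maximal torus, and let $B\supset T$ be the Borel subgroup whose root has weight $2$. We denote by $x_{0}\in\bb{P}^{1}=G/B$ the point fixed by $B$, and by $S^{l}$ the irreducible representation of dimension $l+1$. The fiber of $\mca{O}_{G/B}(l)$ at $x_{0}$ has weight $-l$. Its cohomology is $S^{l}$ for $l\geq0$, zero for $l=-1$, and $S^{-l-2}[-1]$ for $l\leq-2$. For a rational $B$-module $M$, the complex $R\Gamma(B,M)$ is the two-term complex $M_{0}\rightarrow M_{2}$ of weight spaces.

\subsection{Blocks}

A \emph{block} of degree $\delta\geq1$ is a $G$-variety $X$ of one of the two types below. It comes with an integer $\sigma$ and a set of \emph{basic} line bundles. Each basic line bundle $\mu$ has a degree and a height $h(\mu)$, and is called low, middle, or high.

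\begin{itemize}
\item Type I: $X=\bb{P}(W)$ is the space of lines in $W=S^{\delta}\otimes\bb{C}^{r+1}$. Let $\sigma$ be the sum of the positive weights of $W$, $w_{+}\coloneqq\dim W_{>0}$, and $w_{0}\coloneqq\dim W_{0}$. The basic line bundles are $\mca{O}(j)$ for $0\leq j<2w_{+}+w_{0}$, of degree $j$ and height $0$. It is low if $j<w_{+}$, high if $j\geq w_{+}+w_{0}$, and middle otherwise.
\item Type II: $X=(\bb{P}^{1})^{\delta}$ and $\sigma=\delta$. The basic line bundles are $\mca{O}(E)\coloneqq\bigotimes_{i\in E}\mathrm{pr}_{i}^{\ast}\mca{O}(1)$ for $E\subset\{1,\ldots,\delta\}$, of degree $|E|$ and height $\min(|E|,\delta-|E|)$. It is low, middle, or high according as $|E|$ is less than, equal to, or greater than $\delta/2$.
\end{itemize}

In both cases, the basic line bundles ordered by degree form a full exceptional collection on $X$. We have $2h(\mu)\leq\sigma$, and the inequality is strict if $\mu$ is high. Middle line bundles exist only if $\delta$ is even. A point of $X$ has a multiplicity at each $x\in\bb{P}^{1}$. It is the common vanishing order of $r+1$ binary forms in type I, and the number of coordinates equal to $x$ in type II. Let $X^{+}\subset X$ be the locus where the multiplicity at $x_{0}$ exceeds $\delta/2$.

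\begin{lemma}\label{blockbound}
For basic $\mu$ and $\mu'$, the $T$-weights of $H^{\ast}_{X^{+}}(X,\mu^{-1}\otimes\mu')$ are at most $h(\mu)+h(\mu')-\sigma$. The inequality is strict unless $\mu$ is high.
\end{lemma}

\begin{proof}
In type I, let $\mu=\mca{O}(j)$ and $\mu'=\mca{O}(j')$. We have $X^{+}=\bb{P}(W_{>0})$, and the pieces (\ref{loccoh}) are
\begin{align*}
R\Gamma(\bb{P}(W_{>0}),\mca{O}(c))\otimes\det(W/W_{>0})\otimes\Sym^{k}(W/W_{>0}),\qquad c=j'-j+w_{+}+w_{0}+k.
\end{align*}
Since $c>-w_{+}$, the first factor is zero or $\Sym^{c}W_{>0}^{\ast}$. Hence the weights are at most $-\sigma$, with strict inequality if $c>0$. If $\mu$ is not high, then $c>0$.

In type II, let $\mu=\mca{O}(E)$ and $\mu'=\mca{O}(E')$. We stratify $X^{+}$ by the set $J$ of coordinates equal to $x_{0}$, where $|J|>\delta/2$. The stratum is an affine space whose functions have nonpositive weights. At its fixed point, the normal space has weight $-2$ with multiplicity $|J|$, and $\mu$ has weight $w(E)\coloneqq|E\setminus J|-|E\cap J|$. Thus the stratum contributes weights at most $w(E')-w(E)-2|J|$. We have
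\begin{align*}
w(E')&\leq\min(|E'|,2\delta-2|J|-|E'|)\leq h(\mu'),\\
-w(E)&\leq\min(|E|,2|J|-|E|)\leq h(\mu)+2|J|-\delta,
\end{align*}
and the last inequality is strict if $|E|\leq\delta/2$.
\end{proof}

We now fix blocks $X_{1},X_{2},\ldots$ with invariants $\delta_{b}$ and $\sigma_{b}$, and set
\begin{align*}
Y_{m}\coloneqq X_{1}\times\cdots\times X_{m},\qquad\eta_{m}\coloneqq\sigma_{1}+\cdots+\sigma_{m}-2.
\end{align*}
A point of $Y_{m}$ is \emph{unstable} if, for some $x\in\bb{P}^{1}$, its multiplicities $n_{b}$ at $x$ satisfy $(2n_{1}-\delta_{1},\ldots,2n_{m}-\delta_{m})>0$ in the lexicographic order. Let $Y_{m}^{ss}$ be the complement of the unstable locus and $\mf{Y}_{m}\coloneqq[Y_{m}^{ss}/G]$. In particular, $\mf{Y}_{0}=BG$. The projection maps $Y^{ss}_{m}$ to $Y^{ss}_{m-1}$.

Let $A_{m}\subset Y_{m}^{ss}$ be the closed subvariety where the multiplicity at $x_{0}$ is $\delta_{b}/2$ for every $b$, and let $Z_{m}\coloneqq A_{m}^{T}$. They are empty if some $\delta_{b}$ is odd. As a $T$-variety, $A_{m}$ is a vector bundle over $Z_{m}$ with positive weights. The weights of its normal bundle along $Z_{m}$ are negative, and their sum is $-\eta_{m}-2$.

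\begin{dfn}
For $\ell\in\bb{R}$, the \emph{window} $\mca{N}_{m}(\ell)\subset D(\mf{Y}_{m})$ consists of the objects whose restriction to $Z_{m}$ has weights in $[-\ell,\ell]$. A \emph{basic bundle} is $S^{l}\otimes\lambda$, where $l\geq0$ and $\lambda=\lambda_{1}\boxtimes\cdots\boxtimes\lambda_{m}$ is a product of basic line bundles. Its \emph{level} is $l+h(\lambda)$, where $h(\lambda)\coloneqq\sum_{b}h(\lambda_{b})$. It is \emph{middle} if all $\lambda_{b}$ are middle. Let $\mca{G}_{m}(\ell)\subset D(\mf{Y}_{m})$ be the triangulated subcategory generated by the basic bundles of level at most $\ell$.
\end{dfn}

The weights of $\lambda$ along $Z_{m}$ lie in $[-h(\lambda),h(\lambda)]$, so $\mca{G}_{m}(\ell)\subset\mca{N}_{m}(\ell)$. By the projective bundle formula, the basic bundles generate $D([Y_{m}/G])$, and hence $D(\mf{Y}_{m})$.

\subsection{Koszul complexes}

Let $S^{l}\otimes\lambda$ be a basic bundle and $1\leq b\leq m$. Assume that $\lambda_{a}$ is middle for $a<b$ and that $\lambda_{b}$ is not low. For $a\leq b$, we define a $B$-stable subvariety $X'_{a}\subset X_{a}$. In type I, it is $\bb{P}(W_{\geq0})$ if $\lambda_{a}$ is middle and $\bb{P}(W_{>0})$ if $\lambda_{a}$ is high. In type II with $\lambda_{a}=\mca{O}(E)$, it is the locus where the coordinates indexed by $E$ equal $x_{0}$. We put $X'_{a}=X_{a}$ for $a>b$. Let $\pi:G\times^{B}\prod_{a}X'_{a}\rightarrow Y_{m}$ be the action map, and set
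\begin{align*}
K^{b}(l,\lambda)\coloneqq\lambda\otimes\pi_{\ast}\mca{O}_{G/B}(l)\in D(\mf{Y}_{m}).
\end{align*}
If $\lambda_{b}$ is high, then the image of $\pi$ is unstable and $K^{b}(l,\lambda)=0$.

\begin{lemma}\label{koszul}
Assume that the level $\ell$ of $S^{l}\otimes\lambda$ is at least $\eta_{m}/2$. The cone of the natural map $S^{l}\otimes\lambda\rightarrow K^{b}(l,\lambda)$ is an iterated extension of shifts of basic bundles $S^{l'}\otimes\lambda'$ of level at most $\ell$. Those of level $\ell$ satisfy the following:
\begin{enumerate}
\item if $\lambda_{b}$ is high, then $\deg\lambda'_{b}<\deg\lambda_{b}$;
\item if $\ell>\eta_{m}/2$, then $\lambda_{b}$ is high, $\lambda'_{b}$ is not low, and $\lambda'_{a}=\lambda_{a}$ for $a\neq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subvariety $G\times^{B}\prod X'_{a}\subset G/B\times Y_{m}$ is the zero locus of a regular section of a vector bundle. This bundle is filtered by line bundles $\mca{O}_{G/B}(w)\boxtimes\mca{O}(1)$, which we call equations. In type I, $-w$ runs over the weights of $W/W_{\geq0}$ or $W/W_{>0}$. In type II, there is one equation with $w=1$ for each element of $E$. Pushing forward the Koszul complex, we obtain one term
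\begin{align*}
R\Gamma(G/B,\mca{O}(l-s))\otimes\lambda'
\end{align*}
for each set of equations. Here $s=\sum_{a\leq b}s_{a}$, where $s_{a}$ is the sum of $w$ over the chosen equations in block $a$, and each chosen equation lowers the degree of $\lambda_{a}$ by one. By the definition of middle and high, $\lambda'$ is again basic. The empty set gives $S^{l}\otimes\lambda$. For $a\leq b$, we have
\begin{align}
h(\lambda'_{a})-s_{a}&\leq h(\lambda_{a}),\label{ineq1}\\
h(\lambda'_{a})+s_{a}&\leq\sigma_{a}-h(\lambda_{a}).\label{ineq2}
\end{align}
In type I, these say that $0\leq s_{a}\leq\sigma_{a}$. In type II, they say that $h(\lambda'_{a})\leq\delta_{a}-\deg\lambda'_{a}$ and $h(\lambda'_{a})\leq\deg\lambda'_{a}$. If equality holds in (\ref{ineq1}), then $\lambda'_{a}$ is not low, and if moreover $\lambda_{a}$ is middle, then no equation in block $a$ is chosen. If equality holds in (\ref{ineq2}) and $\lambda_{a}$ is high, then some equation in block $a$ is chosen.

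If $s\leq l$, then $l'=l-s$, and the term has level at most $\ell$ by (\ref{ineq1}). For a nonempty set of equations, equality implies the conclusions of both 1 and 2. If $s\geq l+2$, then $l'=s-l-2$. By (\ref{ineq2}) and $2h(\lambda_{a})\leq\sigma_{a}$ for $a>b$, the level is at most $\eta_{m}-\ell\leq\ell$. It can equal $\ell$ only if $\ell=\eta_{m}/2$ and equality holds in (\ref{ineq2}), which gives 1.
\end{proof}

\begin{corollary}\label{middle}
For an integer $\ell>\eta_{m}/2$, the category $\mca{G}_{m}(\ell)$ is generated by $\mca{G}_{m}(\ell-1)$ and the middle basic bundles of level $\ell$.
\end{corollary}

\begin{proof}
Let $S^{l}\otimes\lambda$ have level $\ell$, and let $b$ be the first index such that $\lambda_{b}$ is not middle. Dualizing and tensoring with the product of the basic line bundles of top degree preserves levels and exchanges low and high. Hence we may assume that $\lambda_{b}$ is high. Since $K^{b}(l,\lambda)=0$, repeated use of Lemma~\ref{koszul} expresses our bundle, modulo $\mca{G}_{m}(\ell-1)$, by bundles whose first $b$ factors are middle. We conclude by descending induction on $b$.
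\end{proof}

Let $m\geq1$, let $\lambda$ be middle, and let $\ell>\eta_{m}/2$ be an integer. Then $l\coloneqq\ell-h(\lambda)$ is nonnegative, since $2h(\lambda)\leq\eta_{m}+2$. We set $K_{\ell}(\lambda)\coloneqq K^{m}(l,\lambda)$. By Lemma~\ref{koszul}, the cone of $S^{l}\otimes\lambda\rightarrow K_{\ell}(\lambda)$ lies in $\mca{G}_{m}(\ell-1)$.

\begin{prop}\label{enlarge}
Let $m\geq1$ and $\ell_{0}\geq\eta_{m}/2$. We have $\mca{N}_{m}(\ell_{0})=\mca{G}_{m}(\ell_{0})$. The objects $K_{\ell}(\lambda)$ with $\eta_{m}/2<\ell\leq\ell_{0}$ form an exceptional collection, and if $\mca{K}$ is the subcategory they generate, then $\mca{N}_{m}(\ell_{0})=\langle\mca{K},\mca{N}_{m}(\eta_{m}/2)\rangle$.
\end{prop}

\begin{proof}
For middle $\lambda$, the intersection of $\prod X'_{a}$ with $Y^{ss}_{m}$ is a component $A_{\lambda}$ of $A_{m}$. Its fixed locus $Z_{\lambda}$ is the product of the spaces $\bb{P}(W_{0})$ over the blocks of type I, and $\lambda$ has weight $-h(\lambda)$ on $Z_{\lambda}$. By adjunction,
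\begin{align*}
\RHom(F,K_{\ell}(\lambda))=R\Gamma\bigl(B,R\Gamma(A_{\lambda},F^{\vee}\otimes\lambda)\otimes\bb{C}_{-l}\bigr).
\end{align*}
If $F\in\mca{N}_{m}(\ell)$, then the $B$-module on the right has nonpositive weights by Lemma~\ref{weights}. Only its weight zero part contributes, and we obtain
\begin{align}\label{homK}
\RHom(F,K_{\ell}(\lambda))=\RHom_{Z_{\lambda}}\bigl((F|_{Z_{\lambda}})_{-\ell},\lambda|_{Z_{\lambda}}\bigr),
\end{align}
where the right hand side is non-equivariant. This vanishes if all weights of $F$ along $Z_{m}$ are greater than $-\ell$.

It follows that $\RHom(K_{\ell'}(\lambda'),K_{\ell}(\lambda))=0$ for $\ell'<\ell$. For $\ell'=\ell$, we may replace $K_{\ell}(\lambda')$ by $S^{l}\otimes\lambda'$. This bundle has the weight $-\ell$ on $Z_{\lambda}$ only if $\lambda$ and $\lambda'$ agree on all blocks of type II. In that case, (\ref{homK}) gives $\RHom_{Z_{\lambda}}(\lambda',\lambda)$. The middle line bundles of a block of type I restrict to $w_{0}$ consecutive line bundles on $\bb{P}(W_{0})$. Hence the $K_{\ell}(\lambda)$ form an exceptional collection.

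By Corollary~\ref{middle}, we have $\mca{G}_{m}(\ell_{0})=\langle\mca{K},\mca{G}_{m}(\eta_{m}/2)\rangle$ and $D(\mf{Y}_{m})=\langle\mca{K}',\mca{G}_{m}(\ell_{0})\rangle$, where $\mca{K}'$ is generated by the $K_{\ell}(\lambda)$ with $\ell>\ell_{0}$. The $\mca{K}'$-component of an object of $\mca{N}_{m}(\ell_{0})$ lies in $\mca{N}_{m}(\ell_{0})$. Since $\RHom(\mca{N}_{m}(\ell_{0}),\mca{K}')=0$, it is zero. This proves $\mca{N}_{m}(\ell_{0})=\mca{G}_{m}(\ell_{0})$.
\end{proof}

\subsection{Adding a block}

For a basic line bundle $\mu$ on $X_{m}$, we set
\begin{align*}
\ell_{\mu}\coloneqq\begin{cases}
(\eta_{m}-1)/2-h(\mu)&\mbox{if }\mu\mbox{ is high},\\
\eta_{m}/2-h(\mu)&\mbox{otherwise}.
\end{cases}
\end{align*}
We note that $\ell_{\mu}\geq\eta_{m-1}/2$.

\begin{prop}\label{tower}
The functors $-\boxtimes\mu:\mca{N}_{m-1}(\ell_{\mu})\rightarrow D(\mf{Y}_{m})$ are fully faithful. Their images, ordered by $\deg\mu$, form a semiorthogonal decomposition of $\mca{N}_{m}(\eta_{m}/2)$.
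\end{prop}

\begin{proof}
Let $M\coloneqq Y_{m-1}^{ss}\times X_{m}$ and $\Sigma\coloneqq M\setminus Y_{m}^{ss}$. On $[M/G]$, full faithfulness and semiorthogonality follow from the K\"unneth formula. To transfer them to $\mf{Y}_{m}$, it suffices to prove that $R\Gamma_{\Sigma}(M,H)^{G}=0$ for
\begin{align*}
H\coloneqq(F^{\vee}\otimes F')\boxtimes(\mu^{-1}\otimes\mu'),\qquad F\in\mca{N}_{m-1}(\ell_{\mu}),\quad F'\in\mca{N}_{m-1}(\ell_{\mu'}).
\end{align*}
Let $\Sigma_{0}\coloneqq A_{m-1}\times X_{m}^{+}$. By (\ref{loccoh}) and Lemma~\ref{weights}, the local cohomology of $F^{\vee}\otimes F'$ along $A_{m-1}$ has weights at most $\ell_{\mu}+\ell_{\mu'}-\eta_{m-1}-2$. By Lemma~\ref{blockbound}, any weight $w$ of $R\Gamma_{\Sigma_{0}}(M,H)$ satisfies
\begin{align*}
w\leq\ell_{\mu}+h(\mu)+\ell_{\mu'}+h(\mu')-\eta_{m}-2\leq-2.
\end{align*}
The first inequality is strict if $\mu$ is not high, and the second is strict if $\mu$ is high. Hence $w<-2$.

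We pass from $\Sigma_{0}$ to $\Sigma$ by an argument of Van den Bergh \cite{V}. Let $q:G/B\times M\rightarrow M$ be the projection and $\widetilde{\Sigma}\coloneqq G\times^{B}\Sigma_{0}$. A point of $X_{m}$ has multiplicity greater than $\delta_{m}/2$ at no more than one point of $\bb{P}^{1}$. Thus $q:\widetilde{\Sigma}\rightarrow\Sigma$ is a proper bijection, and hence a homeomorphism. By the Riemann-Hilbert correspondence, the trace map identifies the $\mca{D}$-module direct image of $R\underline{\Gamma}_{\widetilde{\Sigma}}\mca{O}$ with $R\underline{\Gamma}_{\Sigma}\mca{O}$ up to a shift. Computing this direct image by the relative de Rham complex, we obtain an exact triangle of $G$-equivariant $\mca{O}_{M}$-modules
\begin{align*}
q_{\ast}R\underline{\Gamma}_{\widetilde{\Sigma}}\mca{O}\rightarrow q_{\ast}R\underline{\Gamma}_{\widetilde{\Sigma}}\Omega^{1}_{q}\rightarrow R\underline{\Gamma}_{\Sigma}\mca{O}[-1].
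\end{align*}
Tensor it with $H$ and take invariant sections. The first two terms become $R\Gamma(B,R\Gamma_{\Sigma_{0}}(M,H)\otimes\bb{C}_{a})$ for $a=0$ and $a=2$. They vanish because all the weights are negative. Hence the third term vanishes.

It remains to prove generation. We have $\mca{N}_{m-1}(\ell_{\mu})=\mca{G}_{m-1}(\ell_{\mu})$, by Proposition~\ref{enlarge} if $m>1$ and trivially if $m=1$. So the subcategory $\mca{C}$ generated by the images lies in $\mca{N}_{m}(\eta_{m}/2)=\mca{G}_{m}(\eta_{m}/2)$. It contains all basic bundles of level at most $\eta_{m}/2$, except possibly those of level $\eta_{m}/2$ with $\lambda_{m}$ high. We treat these by induction on $\deg\lambda_{m}$. The level of $S^{l}\otimes\lambda_{1}\boxtimes\cdots\boxtimes\lambda_{m-1}$ is $\eta_{m}/2-h(\lambda_{m})>\eta_{m-1}/2$. By Corollary~\ref{middle} for $\mf{Y}_{m-1}$, we may assume that $\lambda_{1},\ldots,\lambda_{m-1}$ are middle. Then $K^{m}(l,\lambda)=0$, and the first part of Lemma~\ref{koszul} shows that $S^{l}\otimes\lambda\in\mca{C}$.
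\end{proof}

\begin{corollary}\label{gitcollection}
Let $\Gamma$ act on $Y_{m}$ by permuting the coordinates within each block of type II. For any $\ell\geq\eta_{m}/2$, the window $\mca{N}_{m}(\ell)$ has a $\Gamma$-collection. The same holds for the subcategory $\mca{N}^{+}_{m}(\ell)$ of objects on which $-1\in G$ acts trivially.
\end{corollary}

\begin{proof}
For $m=0$, we take the $S^{l}$ with $l\leq\ell$. The group $\Gamma$ permutes the objects $K_{\ell}(\lambda)$ and the components in Proposition~\ref{tower}. Hence the first statement follows by induction on $m$. The action of $-1$ splits $\mca{N}_{m}(\ell)$ into two orthogonal summands, and an exceptional object lies in one of them. This gives the second statement.
\end{proof}

\section{Strictly semistable points}

In this section, we return to quasimaps and compare a window with a resolution of the GIT quotient. We assume that $d_{i}>0$ for all $i$ and that a weight system exists. Let $O_{1},\ldots,O_{m}$ be the $\Gamma$-orbits in $I$. To an orbit $\{i\}$ we attach the block $\bb{P}(S^{d_{i}}\otimes\bb{C}^{r_{i}+1})$, and to a larger orbit $O_{b}$ we attach the block $(\bb{P}^{1})^{O_{b}}$. Then $[Y_{m}/PGL_{2}]$ is the stack of quasimaps on smooth curves.

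We assume in this section that all $\delta_{b}$ are even. We call $e$ \emph{balanced} if $0\leq e\leq d$ and $\sum_{i\in O_{b}}e_{i}=\delta_{b}/2$ for all $b$. For such $e$, the number $\alpha_{e}$ equals $\alpha\coloneqq\eta_{m}/2$. We have $\alpha\geq1$, since otherwise the quasimap consists of two points and there is no weight system.

\subsection{Balanced curves}

Let $\mf{X}\subset\mf{Q}$ be the open substack consisting of $[Y_{m}^{ss}/PGL_{2}]$ and the smooth divisor $\iota:\mf{D}\hookrightarrow\mf{X}$ of quasimaps with two components of balanced degrees. Let $\mf{R}\subset\mf{X}$ be the closed locus with a base point of balanced order, and set $Q\coloneqq\mf{X}\setminus\mf{R}$.

Ordering the two components gives an \'etale double cover
\begin{align*}
\widehat{\mf{D}}=\bigsqcup_{e\text{ balanced}}\mf{T}_{e}\times_{P}\mf{T}_{d-e}\rightarrow\mf{D}.
\end{align*}
Its zero section is $\widehat{\mf{Z}}=\bigsqcup_{e}P\times B\Gm^{2}$. The projection $\widehat{\mf{D}}\rightarrow\widehat{\mf{Z}}$ descends to $\rho:\mf{D}\rightarrow\mf{Z}\coloneqq[\widehat{\mf{Z}}/\mf{S}_{2}]$. The \emph{weights} of an object on $\mf{X}$ or $\mf{D}$ are the weights $(i,j)\in\bb{Z}^{2}$ of its pullback to $\widehat{\mf{Z}}$. They are symmetric under the exchange of $i$ and $j$. The fiber of $\widehat{\mf{D}}\rightarrow\widehat{\mf{Z}}$ is $N_{e}\oplus N_{d-e}$, with weights of the form $(a,0)$ and $(0,a)$, $a>0$. The normal bundle of $\mf{D}$ is the product of the two tangent lines at the node, so $\mca{O}(\mf{D})$ has weight $(-1,-1)$.

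Let $\nu:\widehat{\mf{R}}\rightarrow\mf{X}$ be the stack of points of $\mf{R}$ with a chosen balanced base point. By Lemma~\ref{local}, $\mf{R}$ has at most two smooth branches at each point. They meet transversally along the locus $\mf{R}_{2}$ with two balanced base points, and $\nu$ is the normalization. Dividing the sections by the equation of the chosen base point, we obtain a pointed quasimap of degree $d-e$. If the curve is nodal, this quasimap is constant on the component containing the point. Contracting this component and recording the divisor $\mf{D}$, we obtain
\begin{align}\label{Rhat}
\widehat{\mf{R}}\cong\bigsqcup_{e\text{ balanced}}[\bb{A}^{1}/\Gm]\times\mf{T}_{d-e}.
\end{align}
The inverse blows up the point $\infty$ over $0\in\bb{A}^{1}$. We regard the component with the chosen base point as the first one. Then $\Gm$ in (\ref{Rhat}) is the first factor of $\Gm^{2}$, and $\bb{A}^{1}$ has weight $-1$. Over $0\in\bb{A}^{1}$, the normal bundle of $\nu$ has the weights of $N_{e}$. The preimage of $\mf{R}_{2}$ is given by the zero sections of the $\mf{T}_{d-e}$, and is an \'etale double cover of $\mf{R}_{2}$.

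\subsection{Two windows}

Let $\mca{W}\subset D(\mf{X})$ be the subcategory of objects with weights in $[0,\alpha-1]^{2}$. Let $\mca{W}_{0}\subset\mca{W}$ be the subcategory of objects all of whose weights satisfy $\min(i,j)=0$.

\begin{lemma}\label{square}
The restriction $\mca{W}\rightarrow D(Q)$ is an equivalence.
\end{lemma}

\begin{proof}
For $F,F'\in\mca{W}$, the first coordinates of the weights of $F^{\vee}\otimes F'$ are greater than $-\alpha$. We compute its local cohomology along the strata $\mf{R}_{2}$ and $\mf{R}\setminus\mf{R}_{2}$ by (\ref{loccoh}), pulling back to $\widehat{\mf{R}}$. On either stratum, the first factor $\Gm$ acts on the normal bundle over $0\in\bb{A}^{1}$ with nonnegative weights whose sum is $\alpha$. Hence it acts on each graded piece with positive weights. Such an object has no cohomology on $[\bb{A}^{1}/\Gm]\times\mca{B}$ by Lemma~\ref{weights}. Thus $R\Gamma_{\mf{R}}(\mf{X},F^{\vee}\otimes F')=0$, and the restriction is fully faithful.

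Extend an object of $D(Q)$ to $F\in D(\mf{X})$. Let $w$ be the largest coordinate of a weight of $F$, and suppose $w\geq\alpha$. We modify $F$ along $\mf{R}$ in two steps.

By Lemma~\ref{weights} on the double cover of $\mf{R}_{2}$, the part of weight $(w,w)$ is a canonical quotient $H$ of $F|_{\mf{R}_{2}}$. By the Koszul resolution, the pushforward of $H$ to $\mf{X}$ has weights in $[w-\alpha,w]^{2}$, and the map from $F$ to it is an isomorphism in weight $(w,w)$. We replace $F$ by the fiber of this map. Then $(w,w)$ is no longer a weight.

Next, let $H'$ be the quotient of $\nu^{\ast}F$ given by its part of weight $w$ for the group $\Gm$ in (\ref{Rhat}). Its weights along $\widehat{\mf{Z}}$ are $(w,j)$ with $j<w$. The two branches of $\mf{R}$ contribute to $\nu_{\ast}H'$ the weights $(w-a,j)$ and $(j,w-a)$ respectively, where $0\leq a\leq\alpha$. The map $F\rightarrow\nu_{\ast}H'$ is therefore an isomorphism in all weights having a coordinate $w$. We replace $F$ by its fiber.

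These steps lower $w$, keep $F|_{Q}$, and create no new negative coordinate. Hence we can make all coordinates at most $\alpha-1$. The duality $F\mapsto F^{\vee}(-(\alpha-1)\mf{D})$ sends a coordinate $i$ to $\alpha-1-i$. Applying the same procedure to the dual and dualizing back, we obtain an object of $\mca{W}$.
\end{proof}

For $0\leq c\leq2\alpha-4$, let $\mca{B}_{c}\subset D(\mf{Z})$ be the subcategory of objects whose weights lie in $[0,\alpha-2]^{2}$ and satisfy $i+j=c$.

\begin{lemma}\label{corner}
The functors $\iota_{\ast}\rho^{\ast}:\mca{B}_{c}\rightarrow\mca{W}$ are fully faithful, and
\begin{align*}
\mca{W}=\langle\mca{W}_{0},\mca{B}_{0},\ldots,\mca{B}_{2\alpha-4}\rangle.
\end{align*}
Moreover, the restriction to $\mf{X}\setminus\mf{D}$ gives an equivalence $\mca{W}_{0}\cong\mca{N}^{+}_{m}(2\alpha-1)$.
\end{lemma}

\begin{proof}
A weight $(i,j)$ of $H\in D(\mf{D})$ gives the weights $(i,j)$ and $(i+1,j+1)$ of $\iota_{\ast}H$. So the functors take values in $\mca{W}$. By Lemma~\ref{weights}, morphisms on $\widehat{\mf{D}}$ do not decrease either coordinate of the weight. The complex $\RHom(\iota_{\ast}H,\iota_{\ast}H')$ is an extension of $\RHom(H,H')$ and $\RHom(H,H'(\mf{D}))[-1]$. This shows that the $\mca{B}_{c}$ are embedded fully faithfully and are semiorthogonal.

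If $F'\in\mca{W}_{0}$ and $k\geq1$, then every weight of $F'(k\mf{D})$ has a negative coordinate. Hence
\begin{align}\label{cornervanish}
\RHom(H,\iota^{\ast}F'(k\mf{D}))=0
\end{align}
for any $H\in D(\mf{D})$ with weights in $\bb{Z}_{\geq0}^{2}$. Since $\iota^{!}F'=\iota^{\ast}F'(\mf{D})[-1]$, the case $k=1$ gives $\RHom(\mca{B}_{c},\mca{W}_{0})=0$. Taking $H=\iota^{\ast}F$ with $F\in\mca{W}_{0}$ in (\ref{cornervanish}), we obtain $R\Gamma_{\mf{D}}(\mf{X},F^{\vee}\otimes F')=0$. So the restriction to $\mf{X}\setminus\mf{D}$ is fully faithful on $\mca{W}_{0}$.

Let $F\in D(\mf{X})$ have weights in $\bb{Z}_{\geq0}^{2}$. By Lemma~\ref{weights}, there is a canonical morphism $H\rightarrow\iota^{\ast}F$ from the part with weights in $\bb{Z}_{>0}^{2}$. It gives a morphism $\iota_{\ast}H(\mf{D})[-1]\rightarrow F$. The weights of its cone are the weights of $F$ outside $\bb{Z}_{>0}^{2}$, and the weights of $H$ shifted by $(-1,-1)$, up to cancellation. After finitely many such modifications, all weights satisfy $\min(i,j)=0$. If $F\in\mca{W}$, then the result lies in $\mca{W}_{0}$, and each $H(\mf{D})$ has weights in $[0,\alpha-2]^{2}$. This proves the semiorthogonal decomposition.

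Any object of $D(\mf{X}\setminus\mf{D})$ has an extension to $\mf{X}$. After a twist by $\mca{O}(-k\mf{D})$ for large $k$ and the above modifications, we obtain an extension $F$ whose weights satisfy $\min(i,j)=0$. The double cover of $\mf{R}_{2}$ is a union of copies of $P\times[\bb{A}^{1}/\Gm^{2}]$, where $\bb{A}^{1}$ has weight $(-1,-1)$. Its open part is the quotient of $Z_{m}$ by $T/\{\pm1\}$. The pullback of $F$ to this cover splits according to $i-j$. Each summand has a single weight, so it is pulled back from $P\times B\Gm^{2}$ by Lemma~\ref{weights}. Hence the $T$-weights of $F|_{Z_{m}}$ are exactly the numbers $2(i-j)$ for the weights $(i,j)$ of $F$. Therefore, $F\in\mca{W}_{0}$ if and only if its restriction lies in $\mca{N}_{m}^{+}(2\alpha-1)$.
\end{proof}

\begin{corollary}\label{balanced}
The category $D(Q)$ has a $\Gamma$-collection.
\end{corollary}

\begin{proof}
The functors in Lemma~\ref{square} and Lemma~\ref{corner} are compatible with $\Gamma$. Since $2\alpha-1\geq\alpha=\eta_{m}/2$, Corollary~\ref{gitcollection} applies to $\mca{W}_{0}$. The stack $\mf{Z}$ is the product of $P$ with the quotient of the finite set of balanced vectors by $\Gm^{2}\rtimes\mf{S}_{2}$. Hence $\mca{B}_{c}$ is a finite orthogonal sum of copies of $D(P)$, indexed by irreducible vector bundles on that quotient. The group $\Gamma$ permutes these bundles and acts trivially on $P$. So a full exceptional collection on $P$ gives a $\Gamma$-collection of $\mca{B}_{c}$.
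\end{proof}

\section{Proof of the main theorem}

In this last section, we combine the previous results.

\begin{proof}[Proof of Theorem~\ref{general}]
We use induction on $\dim\mf{Q}$. An index with $d_{i}=0$ only multiplies $Q_{\epsilon}$ by $\bb{P}^{r_{i}}$, so we may assume that $d_{i}>0$ for all $i$. By Proposition~\ref{wall} and the induction hypothesis, it suffices to find one weight system $\epsilon'\leq\epsilon$ such that $D(Q_{\epsilon'})$ has a $\Gamma$-collection.

Assume (a) of Definition~\ref{heavy}. Let $\infty$ be the corresponding marked point, and let $e$ be obtained from $d$ by replacing its coordinate by $0$. We have $\epsilon\cdot e>1$. We keep the weight of $\infty$ and scale down the others so that $\epsilon'\cdot e$ is slightly greater than $1$. Then a stable tail which does not contain $\infty$ has degree $e$, and in that case the other tails are unstable. Hence the curve is smooth and $Q_{\epsilon'}=\mf{T}_{e}^{\circ}$. This is a bundle of weighted projective stacks over $P$, so
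\begin{align*}
D(Q_{\epsilon'})=\langle D(P),D(P)\otimes\mca{O}(1),\ldots,D(P)\otimes\mca{O}(\alpha_{e}-1)\rangle,
\end{align*}
as one checks locally on $P$ by the calculation in section 3.2. Since $\Gamma$ acts trivially on $P$ and preserves $\mca{O}(1)$, we obtain a $\Gamma$-collection.

Assume (b), and number the orbits so that $O_{1}$ satisfies this condition. We set $\theta_{i}\coloneqq\kappa^{b}$ for $i\in O_{b}$ and $\epsilon'\coloneqq(2+\kappa')\theta/(\theta\cdot d)$, where $0<\kappa'\ll\kappa\ll1$ are rational. If $m=1$, then $\epsilon'\leq\epsilon$ because $\epsilon\cdot d>2$. If $m>1$, then the total $\epsilon'$-weight of $O_{1}$ is less than $2$ and the other weights are small, so again $\epsilon'\leq\epsilon$.

For this weight system, a base point of order $e$ is allowed if and only if $2\theta\cdot e<\theta\cdot d$. A tail of degree $e$ is allowed if and only if $2\theta\cdot e\geq\theta\cdot d$. Hence a reducible stable curve has exactly two components, and their degrees are balanced. If some $\delta_{b}$ is odd, then $Q_{\epsilon'}=[Y_{m}^{ss}/PGL_{2}]$ and $Z_{m}=\emptyset$. In this case $D(Q_{\epsilon'})=\mca{N}^{+}_{m}(\eta_{m}/2)$, and we apply Corollary~\ref{gitcollection}. If all $\delta_{b}$ are even, then $Q_{\epsilon'}$ is the stack $Q$ of section 5, and we apply Corollary~\ref{balanced}.
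\end{proof}

This completes the proof of Theorem~\ref{main}. We end with two examples in which no wall-crossing contributes.

\begin{exa}
For $\Mbar_{0,0}(\bb{P}^{2},2)$, there is one block $\bb{P}(S^{2}\otimes\bb{C}^{3})$, and $\alpha=2$. The window $\mca{N}_{1}^{+}(3)$ has the collection consisting of $\mca{O}(j)$ for $0\leq j<9$ and $S^{2}\otimes\mca{O}(j)$ for $0\leq j<6$. The category $\mca{B}_{0}$ consists of two copies of $D(\bb{P}^{2})$. We obtain $21$ objects. This agrees with the Euler characteristic of the inertia stack, to which the space of complete conics contributes $12$ and the locus of double covers of lines contributes $9$.

For $\Mbar_{0,6}$, there is one block $(\bb{P}^{1})^{6}$, and again $\alpha=2$. The window contains the bundles $S^{l}\otimes\mca{O}(E)$ with $(l,|E|)=(0,0),(0,6),(2,0),(1,1),(0,2)$, and $\mca{B}_{0}$ contributes one object for each partition of the markings into two triples. We obtain $34$ objects, forming $\mf{S}_{6}$-orbits of sizes $1,1,1,6,15,10$.
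\end{exa}

\end{document}
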